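\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\hH{\widehat{\mathbb H}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\C[1]{{\mathcal #1}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Ima{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\IC{\mathsf{IC}}
\newcommand\sgn{\mathsf{sgn}}
\newcommand\St{\mathsf{St}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

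\begin{document}

\title[Irreducible Hecke modules and their Dirac cohomology]{Irreducible Hecke algebra modules and their Dirac cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the Dirac cohomology of every irreducible module, unitary or not, of a graded affine Hecke algebra with geometric parameters. Up to a sign twist, it is the sum of the Dirac cohomologies of the tempered modules in the character formula of the module. For $gl(n)$ we express the answer by Kazhdan--Lusztig polynomials of symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

Parthasarathy \cite{P} and Atiyah and Schmid \cite{AtS} used the Dirac operator to construct the discrete series of a real reductive group. Vogan later derived from it an invariant of arbitrary Harish-Chandra modules, the Dirac cohomology, and Huang and Pand\v zi\'c \cite{HP} proved that this invariant, when nonzero, determines the infinitesimal character. For a unitary module the operator is self-adjoint, and the cohomology can be read from the $K$-types and the Casimir eigenvalue. For other modules this is no longer so.

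The parallel theory for a graded affine Hecke algebra $\bH$ was set up by Barbasch, Ciubotaru and Trapa \cite{BCT}. Here the Dirac cohomology $H^D(X)$ is a representation of a double cover $\wti W$ of the Weyl group. It is understood for tempered modules \cite{BCT,C,CH} and for unitary one-$W$-type modules \cite{CM}. The main theorem of Barbasch and Ciubotaru in \cite{BC} lists the irreducible unitary modules for $gl(n)$ with $H^D\ne0$. The work closest to ours is that of Chan \cite{Ch}. He proved that nontempered standard modules have no Dirac cohomology, and he treated the ladder modules for $gl(n)$ by means of their BGG resolutions. He also suggested that other irreducible modules might be reached by categorifying their character formulas. For general modules one has the Dirac index \cite{COT,CH}, but as an Euler characteristic it only bounds the cohomology from below.

\medskip

In this paper we determine $H^D(L)$ for every irreducible module $L$. The root system is arbitrary, and the parameters are equal or, more generally, geometric. Write $L=\sum m(L,X)\,X$ in the Grothendieck group, with $X$ running over the standard modules. Theorem \ref{t:main} says that, at the central characters where cohomology can occur,
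\[
H^D(L)\cong\bigoplus_{T\text{ tempered}}|m(L,T)|\;H^D(T)\otimes\sgn^{c(L)},
\]
where $c(L)$ is the codimension of the orbit in the Langlands parameter of $L$. The integers $m(L,T)$ can be computed by Lusztig's algorithm \cite{L5}. We deduce a necessary and sufficient condition for $H^D(L)\neq0$, which can also be phrased in terms of the groups $\Ext^*_\bH(T,L)$ (Corollary \ref{c:crit}).

For $gl(n)$ the multiplicity is an explicit signed sum of Kazhdan--Lusztig polynomials at $1$, and it is unbounded. For irreducible products of modules with regular multisegments, nonvanishing becomes an elementary condition on the endpoints of the segments (Theorem \ref{t:A}). This class contains all unitary modules and all ladder modules, so the theorem of \cite{BC} and the ladder theorem of \cite{Ch} are special cases. For the remaining modules our criterion is a finite computation, and we do not reduce it to a condition on endpoints.

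The proof views the Dirac operator as a matrix factorization of the Casimir element; Freed and Teleman \cite{FT} took a related view of Dirac families for compact groups and loop groups. A first order deformation argument shows that such a factorization is controlled by the tempered modules. These correspond to an affine open orbit, and therefore the weight filtration yields a \emph{linear} projective resolution. The passage from weights to resolutions follows Kato \cite{Ka}. We rebuild the factorization on this resolution by the method of higher homotopies of Shamash and Eisenbud \cite{Ei}. Linearity forces the new differential to vanish on every irreducible module.

\section{Dirac cohomology and standard modules}

We begin with the facts needed from \cite{BCT} and from the Langlands classification. We then reformulate Dirac cohomology in terms of projective modules.

\subsection{The graded Hecke algebra}
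Let $(V,R,V^\vee,R^\vee)$ be a real root system with simple roots $\Pi$ and Weyl group $W$. The roots need not span $V$. Fix a $W$-invariant inner product $\langle~,~\rangle$ on $V$, and use the same symbol for the dual bilinear form on $V^\vee_\bC$. Given $W$-invariant parameters $\mathsf k_\alpha$, the algebra $\bH$ is $S(V_\bC)\otimes\bC[W]$ with the relations
\[
s_\alpha\,\omega-s_\alpha(\omega)\,s_\alpha=\mathsf k_\alpha(\omega,\alpha^\vee),\qquad \alpha\in\Pi,\ \omega\in V_\bC.
\]
Its center is $S(V_\bC)^W$, so central characters are $W$-orbits of elements $\nu\in V_\bC^\vee$. We call $\nu$ real if $\nu\in V^\vee$. Let $\C M_\nu$ be the category of finite dimensional modules on which the center acts by the scalars given by $\nu$. If $\{\omega_i\}$ is an orthonormal basis of $V$, the central element $\Omega=\sum\omega_i^2$ acts on $\C M_\nu$ by $\langle\nu,\nu\rangle$.

We assume throughout that $\bH$ has \emph{geometric parameters}. That is, it is the algebra attached in \cite{L1} to a connected reductive complex group $G$ and a cuspidal local system on a nilpotent orbit of a Levi subgroup, with Lusztig's variable $\mathbf r$ set equal to $\frac12$. Then $V_\bC^\vee$ is the center of the Levi subalgebra of $\fg=\operatorname{Lie}G$. We put $s_\nu=\nu+\frac12h_c\in\fg$, where $h_c$ is a middle element for the cuspidal orbit. When the Levi subgroup is a torus, we obtain the algebras with $\mathsf k_\alpha=1$ studied in \cite{BC}, and $s_\nu=\nu$.

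\subsection{The Dirac operator}
Let $C(V)$ be the Clifford algebra, with $\omega^2=-\langle\omega,\omega\rangle$, and fix any simple complex $C(V)$-module $S$. Let $\wti W$ be the preimage of $W$ in $\mathsf{Pin}(V)$. For an $\bH$-module $X$, the group $\wti W$ acts diagonally on $X\otimes S$, and this representation is genuine: the element $-1$ of $\mathsf{Pin}(V)$ acts by $-1$. The Dirac operator on $X\otimes S$ and the Dirac cohomology of $X$ are
\[
D=\sum_i\Big(\omega_i-\frac12\sum_{\beta>0}\mathsf k_\beta(\omega_i,\beta^\vee)s_\beta\Big)\otimes\omega_i,\qquad
H^D(X)=\frac{\ker D}{\ker D\cap\Ima D}.
\]

\begin{theorem}[\cite{BCT}]\label{t:square}
We have $\wti wD=\sgn(\wti w)D\wti w$ for $\wti w\in\wti W$. There is a central element $\Omega_{\wti W}\in\bC[\wti W]$, supported on the kernel of $\sgn$, such that $D^2=-\Omega+\frac14\Omega_{\wti W}$ on every $X\otimes S$. If $X$ is unitary, then $H^D(X)=\ker D^2$.
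\end{theorem}

\subsection{Langlands classification}
For $J\subset\Pi$, the parabolic subalgebra $\bH_J=S(V_\bC)\otimes\bC[W_J]$ is the tensor product of the Hecke algebra $\bH_J^{\mathsf{ss}}$ on the span of $J$ with a central polynomial algebra. The characters of the latter are the elements of $J^\perp=\{\xi\in V_\bC^\vee:(J,\xi)=0\}$. For an irreducible $\bH_J^{\mathsf{ss}}$-module $Y$ and $\xi\in J^\perp$, set
\[
X(J,Y,\xi)=\bH\otimes_{\bH_J}(Y\otimes\bC_\xi).
\]
If $Y$ has central character $\mu$, this module lies in $\C M_{\mu+\xi}$, and $\mu$ is orthogonal to $J^\perp$. The module is called \emph{standard} if $Y$ is tempered and $\re(\alpha,\xi)>0$ for all $\alpha\in\Pi\setminus J$. The irreducible tempered $\bH$-modules are the standard modules with $J=\Pi$ and $\re\xi=0$. In particular, $\xi\ne0$ for every other standard module. From now on, tempered modules are understood to be irreducible.

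\begin{theorem}[\cite{Ev,KR,L3,So1}]\label{t:langlands}\
\begin{enumerate}
\item[(a)] Each standard module has a unique irreducible quotient, and each irreducible module $L$ arises from a unique standard module $X_L$. The finitely many irreducible modules in $\C M_\nu$ can be ordered so that all composition factors of $\ker(X_L\to L)$ precede $L$.
\item[(b)] A tempered module is unitary. It is a direct summand of some $X(J,Y,\xi)$ with $Y$ a discrete series module and $\re\xi=0$. Discrete series modules have real central character.
\end{enumerate}
\end{theorem}

By (a), there are unique integers $m(L,X)$ such that
\begin{equation}\label{e:char}
L=\sum_{X\text{ standard}}m(L,X)\,X
\end{equation}
in the Grothendieck group. Only modules with the central character of $L$ occur.

\subsection{Factorizations}
Fix $\nu$. Let $\hH$ be the completion of $\bH$ at the corresponding maximal ideal of the center, and put $\theta=\langle\nu,\nu\rangle-\Omega$.

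\begin{definition}
A \emph{factorization} is a $\bZ/2\bZ$-graded finitely generated projective $\hH$-module $F=F^0\oplus F^1$ with an odd endomorphism $b$ such that $b^2=\theta$. Morphisms are the even maps that commute with $b$.
\end{definition}

Since $\theta$ acts by zero on $X\in\C M_\nu$, the spaces $\Hom_{\hH}(F^p,X)$ form a $2$-periodic complex. Denote its cohomology by $H^p(F,X)$, $p\in\bZ/2\bZ$. A short exact sequence in $\C M_\nu$ gives a periodic long exact sequence, natural in $F$.

\begin{lemma}\label{l:dirac}
Let $\wti\sigma$ be an irreducible genuine $\wti W$-representation. If $\frac14\wti\sigma(\Omega_{\wti W})\ne\langle\nu,\nu\rangle$, then neither $\wti\sigma$ nor $\wti\sigma\otimes\sgn$ occurs in $H^D(X)$ for any $X\in\C M_\nu$. Otherwise, there is a factorization $F$ such that
\[
H^p(F,X)\cong\Hom_{\wti W}(\wti\sigma\otimes\sgn^p,H^D(X))\qquad\text{for all }X\in\C M_\nu .
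\]
\end{lemma}

\begin{proof}
The element $\Omega_{\wti W}$ acts by the same scalar on $\wti\sigma$ and on $\wti\sigma\otimes\sgn$. In the first case $D^2$ is therefore invertible on both isotypic components.

In the second case, note that $\wti\sigma\otimes S^*$ is a representation of $W$, and set
\[
F^p=\hH\otimes_{\bC[W]}(\wti\sigma\otimes\sgn^p\otimes S^*).
\]
This projective module represents the functor $X\mapsto\Hom_{\wti W}(\wti\sigma\otimes\sgn^p,X\otimes S)$ on all $\hH$-modules. By Theorem \ref{t:square}, composition with $D$ gives natural transformations between the functors for $p=0$ and $p=1$, and both composites equal $\theta$. Yoneda's lemma gives $b$. For $X\in\C M_\nu$, the operator $D$ exchanges the isotypic components of $\wti\sigma$ and $\wti\sigma\otimes\sgn$ and has square zero on them. The formula follows.
\end{proof}

\subsection{A deformation lemma}
For Dirac cohomology of nontempered standard modules, the next lemma is part of \cite[Theorem 1.1]{Ch}, proved there through the generalized Springer correspondence. We need it for all factorizations.

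\begin{lemma}\label{l:deform}
If $X=X(J,Y,\xi)$ lies in $\C M_\nu$ and $\xi\neq0$, then $H^*(F,X)=0$ for every factorization $F$.
\end{lemma}

\begin{proof}
Choose $\eta\in J^\perp$ with $2\langle\xi,\eta\rangle=-1$, and form the module $X_t=X(J,Y,\xi+t\eta)$ over $\bC[t]/(t^2)$. It is an $\hH$-module, it is free over $\bC[t]/(t^2)$, and $X_t/tX_t=X$. The element $\theta$ acts on it by
\[
\langle\xi,\xi\rangle-\langle\xi+t\eta,\xi+t\eta\rangle=t.
\]
Let $E=\Hom_{\hH}(F,X_t)$, with the operator $b^*$ induced by $b$. Since $F$ is projective, $E/tE=\Hom_{\hH}(F,X)$ and the kernel of $t$ on $E$ is $tE$. Suppose that $x\in E$ represents a cocycle, say $b^*x=ty$. Then $tx=(b^*)^2x=t\,b^*y$, so $x\equiv b^*y$ modulo $tE$.
\end{proof}

\begin{corollary}\label{c:detect}\
\begin{enumerate}
\item[(a)] If a morphism of factorizations induces isomorphisms on $H^*(-,T)$ for all tempered $T\in\C M_\nu$, then it induces isomorphisms on $H^*(-,X)$ for all $X\in\C M_\nu$.
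\item[(b)] If $\nu$ is not real, or if $\C M_\nu$ contains no tempered module, then $H^D(X)=0$ for all $X\in\C M_\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Consider the class of $X\in\C M_\nu$ for which the conclusion holds. It contains the tempered modules by hypothesis, and the other standard modules by Lemma \ref{l:deform}. By the five lemma, if it contains two terms of a short exact sequence, then it contains the third. Induction along the order in Theorem \ref{t:langlands}(a) shows that it contains all irreducible modules, hence all of $\C M_\nu$.

(b) By Theorem \ref{t:langlands}(b), a tempered module $T$ with nonreal central character is a summand of some $X(J,Y,\xi)$ with $\xi\neq0$. Thus $H^*(F,T)=0$ for every $F$. In either case (a) applies to the morphism $0\to F$, and we conclude by Lemma \ref{l:dirac}.
\end{proof}

\section{Dirac cohomology of irreducible modules}

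In view of Corollary \ref{c:detect}(b), we assume in Sections \ref{s:geom}--\ref{s:min} that $\nu$ is real and that $\C M_\nu$ contains a tempered module.

\subsection{Geometric realization}\label{s:geom}
By \cite[Theorem 1.21]{L3}, we have $s_\nu=\frac12h$ for a Lie triple $(e,h,f)$ in $\fg$. Let $\fg_i$ be the $i$-eigenspace of $\operatorname{ad}s_\nu$, let $G_0$ be the centralizer of $h$ in $G$, and put $d=\dim\fg_1$. The connected group $G_0$ has finitely many orbits on $\fg_1$, and the orbit $\C O$ of $e$ is open.

We consider pairs $\gamma=(\C O_\gamma,\C L_\gamma)$ consisting of an orbit and an irreducible equivariant local system on it. Put $d_\gamma=\dim\C O_\gamma$, and let $\IC_\gamma$ be the simple perverse sheaf extending $\C L_\gamma[d_\gamma]$. All $\Ext$ groups of sheaves are taken in the $G_0$-equivariant derived category.

\begin{theorem}[Lusztig]\label{t:lusztig}
There is a set $\C P$ of pairs, and a bijection $\gamma\mapsto L_\gamma$ from $\C P$ to the irreducible modules in $\C M_\nu$, with the following properties.
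\begin{enumerate}
\item Put $\C K=\bigoplus_{\gamma\in\C P}\IC_\gamma\otimes L_\gamma$ and $A^k=\Ext^k(\C K,\C K)$. There is an algebra isomorphism $\hH\cong\prod_{k\ge0}A^k$, under which $\hH$ acts on $L_\gamma$ through $A^0=\prod_\gamma\End_\bC(L_\gamma)$.
\item For $\gamma\in\C P$ and any pair $\delta$, the multiplicity of $\C L_\delta$ in $\bigoplus_k\C H^k(\IC_\gamma)|_{\C O_\delta}$ equals $[X_{L_\delta}:L_\gamma]$ if $\delta\in\C P$, and is zero otherwise.
\item For any pair $\gamma$, we have $\C H^k(\IC_\gamma)=0$ unless $k\equiv d_\gamma\pmod 2$.
\item The module $L_\gamma$ is tempered if and only if $\C O_\gamma=\C O$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are in \cite[\S8 and \S10]{L2}; see also \cite[Theorems A, C, D]{So2}. For (3) see \cite{L4} and \cite[\S14]{LY}. Part (4), and the agreement of the geometric standard modules with those of Theorem \ref{t:langlands}, are in \cite{L3}; see also \cite{AMS,So2}. We use the normalization, differing from the other one by the Iwahori--Matsumoto involution, in which the open orbit carries the tempered modules.

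The cited form of (1) involves the group $G_0\times\bC^\times$, where $t\in\bC^\times$ acts on $\fg_1$ by $t^{-2}$, and the completion at the point $(\frac12h,\frac12)$ of its Lie algebra. To pass to our form, note that the subgroup $\{(t^h,t)\}$ is a central complement to $G_0$ and acts trivially on $\fg_1$. The $\Ext$ algebra for $G_0\times\bC^\times$ is therefore $(\bigoplus A^k)\otimes\bC[\mathbf r]$, and in this splitting the point becomes $(0,\frac12)$. Since $\bigoplus A^k$ is finite over $H^*_{G_0}(\mathrm{pt})$, completing and setting $\mathbf r=\frac12$ gives $\prod A^k$. We have also dropped the shifts on the summands of $\C K$, which does not change the ungraded algebra.

We write $\C P_0$ for the set of $\phi\in\C P$ with $\C O_\phi=\C O$.

\subsection{Purity}
We use weights in the sense of mixed Hodge modules \cite{Sa}, with scalars extended to $\bC$. Equivariant $\Ext$ groups acquire weights from finite dimensional approximations of the Borel construction. Each $\C L_\gamma$ has finite monodromy, and we give it weight $0$, so that $\IC_\gamma$ is pure of weight $d_\gamma$. The following lemma is of a standard kind (compare \cite{L4,Ka}).

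\begin{lemma}\label{l:pure}
Let $\C F,\C F'$ be pure equivariant perverse sheaves on $\fg_1$, of weights $a,a'$, and let $i$ be the inclusion of an orbit. Then $\Ext^k(i^*\C F,i^!\C F')$ and $\Ext^k(\C F,\C F')$ are pure of weight $k+a'-a$. Moreover,
\begin{equation}\label{e:parity}
\Ext^k(\IC_\gamma,\IC_\delta)=0\quad\text{unless}\quad k\equiv d_\gamma-d_\delta\pmod2.
\end{equation}
\end{lemma}

\begin{proof}
Complete $x\in\fg_1$ to a Lie triple $(x,h_x,y)$ with $h_x\in\fg_0$ and $y\in\fg_{-1}$. Let $\Sigma=x+(\fg_1\cap\ker\operatorname{ad}y)$. The cocharacter $t^{h-h_x}$ of $G_0$ contracts $\Sigma$ to $x$, because the eigenvalues of $\operatorname{ad}h_x$ on $\ker\operatorname{ad}y$ are nonpositive. The action map $G_0\times\Sigma\to\fg_1$ is smooth at $(1,x)$, hence everywhere. So $\C F|_\Sigma$ is a pure complex of weight $a$. The contraction identifies $H^k(\Sigma,\C F)$, which has weights $\ge k+a$, with $\C H^k(\C F)_x$, which has weights $\le k+a$. Thus $\C H^k(i^*\C F)$ is pointwise pure of weight $k+a$. By duality, $\C H^k(i^!\C F')$ is pointwise pure of weight $k+a'$.

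Let $Z$ be the stabilizer of a point $x$ of the orbit. The group $\Ext^k(i^*\C F,i^!\C F')$ has a filtration by subquotients of the spaces
\[
\Big(H^l_{Z^\circ}(\mathrm{pt})\otimes\Hom\big(\C H^q(i^*\C F)_x,\C H^{q'}(i^!\C F')_x\big)\Big)^{Z/Z^\circ},\qquad l+q'-q=k.
\]
Now $H^l_{Z^\circ}(\mathrm{pt})$ is pure of weight $l$ and vanishes for odd $l$ \cite[\S9.1]{D}. So these spaces are pure of weight $k+a'-a$. For $\C F=\IC_\gamma$ and $\C F'=\IC_\delta$, they vanish unless $k\equiv d_\gamma-d_\delta$, by Theorem \ref{t:lusztig}(3) and its dual. Finally, $\Ext^k(\C F,\C F')$ has a filtration by subquotients of the groups $\Ext^k(i^*\C F,i^!\C F')$ for the various orbits.
\end{proof}

Put $\hH^{\ge k}=\prod_{l\ge k}A^l$. The ideal $\hH^{\ge1}$ is the Jacobson radical of $\hH$.

\begin{corollary}\label{c:theta}
The element $\theta$ lies in $\hH^{\ge2}$.
\end{corollary}

\begin{proof}
Its component in $A^0$ is zero, because it kills every $L_\gamma$. It commutes with the idempotents of $A^0$, so its component in $A^1$ lies in $\bigoplus_\gamma\Ext^1(\IC_\gamma,\IC_\gamma)\otimes\End_\bC(L_\gamma)$. This space is zero by (\ref{e:parity}).
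\end{proof}

\subsection{A linear resolution}
If $\C F$ is a finite direct sum of sheaves $\IC_\gamma$ with $\gamma\in\C P$, set
\[
P(\C F)=\prod_{k\ge0}\Ext^k(\C F,\C K).
\]
This is a projective $\hH$-module, and $\hH^{\ge k}P(\C F)$ is the product of its components of degree $\ge k$. The module $P(\IC_\gamma)$ is the projective cover of $L_\gamma$, and every finitely generated projective module is a direct sum of such covers. Let $\varepsilon\in A^0$ be the projection onto the summands of $\C K$ with $\gamma\notin\C P_0$, and let $\C I=\hH\varepsilon\hH$. The simple modules killed by $\C I$ are exactly the tempered ones.

The stabilizer of $e$ in $G_0$ is the centralizer of $(e,h,f)$, which is reductive. Hence $\C O$ is affine, and so is the inclusion $j:\C O\to\fg_1$. By \cite[Corollaire 4.1.3]{BBD}, the complexes
\[
Q_\phi=j_!\C L_\phi[d],\qquad\phi\in\C P_0,
\]
are perverse sheaves. They have weights $\le d$. Let $Q_{\phi,i}$ be the graded piece of weight $d-i$ in the weight filtration of $Q_\phi$. It is semisimple, we have $Q_{\phi,0}=\IC_\phi$, and $j^*Q_{\phi,i}=0$ for $i>0$.

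\begin{proposition}\label{p:res}
Let $\phi\in\C P_0$.
\begin{enumerate}
\item[(a)] All composition factors of $Q_\phi$ are indexed by $\C P$, and
\[
[Q_\phi:\IC_\gamma]=(-1)^{d-d_\gamma}m(L_\gamma,L_\phi).
\]
\item[(b)] The module $\Delta_\phi=P(\IC_\phi)/\C IP(\IC_\phi)$ has a finite projective resolution
\[
\cdots\xrightarrow{\partial}P(Q_{\phi,2})\xrightarrow{\partial}P(Q_{\phi,1})\xrightarrow{\partial}P(Q_{\phi,0})\longrightarrow\Delta_\phi\longrightarrow0
\]
in which $\partial$ is homogeneous of degree one.
\item[(c)] If $\IC_\gamma$ occurs in $Q_{\phi,i}$, then $i\equiv d-d_\gamma\pmod2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $N_\delta$ be the class of the extension by zero of $\C L_\delta$ in the Grothendieck group of equivariant complexes. By Theorem \ref{t:lusztig}(2) and (3),
\[
(-1)^{d_\gamma}[\IC_\gamma]=\sum_{\delta\in\C P}[X_{L_\delta}:L_\gamma]\,N_\delta,\qquad\gamma\in\C P.
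\]
Multiply by $m(L_\gamma,L_\phi)$ and sum over $\gamma$. Since $X_{L_\phi}=L_\phi$, the right side becomes $N_\phi=(-1)^d[Q_\phi]$. As $Q_\phi$ is perverse, the coefficients of its class are its composition multiplicities.

(b) Fix $\delta\in\C P$. The weight filtration gives a spectral sequence with first page $\bigoplus_{i,k}\Ext^k(Q_{\phi,i},\IC_\delta)$, converging to $\bigoplus_k\Ext^k(Q_\phi,\IC_\delta)$. Its $r$-th differential goes from the position $(i,k)$ to $(i-r,k+1)$. By Lemma \ref{l:pure}, the term at $(i,k)$ is pure of weight $k+i+d_\delta-d$. The differentials with $r\ge2$ therefore vanish. By the same lemma,
\[
\Ext^k(Q_\phi,\IC_\delta)=\Ext^k(j^*\IC_\phi,j^!\IC_\delta)
\]
is pure of weight $k+d_\delta-d$. So the second page is concentrated in $i=0$.

Up to sign, the first differential is composition with the class in $\Ext^1(Q_{\phi,i-1},Q_{\phi,i})$ defined by the filtration. Let $\partial$ be this composition. Replacing $\IC_\delta$ by $\C K$ and taking the product over $k$, we obtain a resolution, of the stated form, of $\Delta=\prod_k\Ext^k(Q_\phi,\C K)$.

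We have $\varepsilon\Delta=0$, because $j^!\IC_\delta=0$ for $\delta\notin\C P_0$. Thus the kernel of $P(\IC_\phi)\to\Delta$ contains $\C IP(\IC_\phi)$. The reverse inclusion holds because $P(Q_{\phi,1})=\C IP(Q_{\phi,1})$. Hence $\Delta=\Delta_\phi$.

(c) The case $i=0$ is clear. Let $i>0$. A nonzero element of $\Hom(Q_{\phi,i},\IC_\gamma)$ has degree zero, so it is not in the image of $\partial$. By exactness, its image in $\Ext^1(Q_{\phi,i-1},\IC_\gamma)$ is nonzero. Now use (\ref{e:parity}) and induction on $i$.
\end{proof}

\subsection{Minimal factorizations}\label{s:min}
Say that a map $P'\to P''$ of finitely generated projective $\hH$-modules has \emph{order} $\ge k$ if its image lies in $\hH^{\ge k}P''$. The composite of maps of orders $\ge k$ and $\ge l$ has order $\ge k+l$. Call a factorization $(F,b)$ \emph{minimal} if $b$ has order $\ge1$. In that case the complex $\Hom_{\hH}(F,L_\gamma)$ has zero differential, so
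\begin{equation}\label{e:minimal}
\dim H^p(F,L_\gamma)=\text{the multiplicity of }P(\IC_\gamma)\text{ in }F^p.
\end{equation}

\begin{proposition}\label{p:key}
For every factorization $F$ and every $\gamma\in\C P$,
\[
\dim H^p(F,L_\gamma)=\sum_{\phi\in\C P_0}[Q_\phi:\IC_\gamma]\,\dim H^{p+d-d_\gamma}(F,L_\phi).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: we may assume that $F$ is minimal.} If it is not, some matrix entry of $b$ between indecomposable summands is an isomorphism. So there are an indecomposable projective module $N$ and maps $\iota:N\to F^p$ and $\rho:F^{p+1}\to N$ with $\rho b\iota=1$. Make $N\oplus N$ a factorization, with the first copy in degree $p$ and differential $(x,y)\mapsto(\theta y,x)$. The maps
\[
(\iota,b\iota):N\oplus N\to F,\qquad(\rho b,\rho):F\to N\oplus N
\]
are morphisms, and their composite is the identity of $N\oplus N$. This summand has no cohomology on $\C M_\nu$, so we can remove it. The process ends after finitely many steps.

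\smallskip
\emph{Step 2: a resolution of $F/\C IF$.} Put $n_\phi^p=\dim H^p(F,L_\phi)$. By (\ref{e:minimal}), we can write $F=P_0\oplus F'$ as a $\bZ/2\bZ$-graded module, where $F'=\C IF'$ and the part of $P_0$ of parity $p$ is $\bigoplus_{\phi\in\C P_0}P(\IC_\phi)^{\oplus n_\phi^p}$. The quotient $\bar F=F/\C IF=P_0/\C IP_0$ inherits an odd operator $\bar b$ with $\bar b^2=\theta$. Proposition \ref{p:res}(b) gives a finite resolution
\[
\cdots\xrightarrow{\partial}P_1\xrightarrow{\partial}P_0\xrightarrow{\pi}\bar F\longrightarrow0.
\]
We grade it so that $\partial$ is odd. The part of $P_i$ of parity $p$ is then
\begin{equation}\label{e:terms}
P_i^p=\bigoplus_{\phi\in\C P_0}P(Q_{\phi,i})^{\oplus n_\phi^{p+i}}.
\end{equation}
Let $P=\bigoplus_iP_i$. Extend $\partial$ by zero on $P_0$, and $\pi$ by zero on the $P_i$ with $i>0$. Then $\ker\pi=\C IP$.

Since $\partial$ is homogeneous of degree one, it maps $\hH^{\ge1}P_{i+1}$ onto $\partial P_{i+1}\cap\hH^{\ge2}P_i$. This gives the following lifting property.
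\begin{itemize}
\item[$(*)$] Let $g$ be an even map of order $\ge2$ from a projective module to $P_i$. Suppose that $\partial g=0$ and $\pi g=0$. Then $g=\partial g'$ for an odd map $g'$ to $P_{i+1}$ of order $\ge1$.
\end{itemize}

\smallskip
\emph{Step 3: a minimal factorization on $P$.} Let $\C E_k$ be the space of endomorphisms of $P$ that send each $P_i$ to $P_{i+k}$. We construct odd elements $b_k\in\C E_k$, $k\ge0$, all of order $\ge1$, such that $b'=\partial+\sum_kb_k$ has square $\theta$.

On $P_0$, let $b_0$ be $b$ followed by the projection $F\to P_0$. Then $\pi b_0=\bar b\pi$. Define $b_0$ successively on $P_1,P_2,\dots$ by solving $\partial b_0=-b_0\partial$ with $(*)$. This is possible because the right side has order $\ge2$, and
\[
\pi b_0\partial=\bar b\pi\partial=0,\qquad\partial b_0\partial=-b_0\partial^2=0.
\]

Suppose that $\beta=\partial+b_0+\dots+b_k$ satisfies $\theta-\beta^2\in\bigoplus_{l\ge k}\C E_l$. We have just arranged this for $k=0$. The component of $\theta-\beta^2$ in $\C E_k$ is
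\[
z=\theta-b_0^2\quad\text{if }k=0,\qquad z=-\sum_{l=0}^kb_lb_{k-l}\quad\text{if }k>0.
\]
It has order $\ge2$; for $k=0$ this uses Corollary \ref{c:theta}. Since $\beta$ commutes with $\theta-\beta^2$, a comparison of the components in $\C E_{k-1}$ gives $\partial z=z\partial$. Also $\pi z=0$. This is clear for $k>0$, and for $k=0$ we have $\pi z=(\theta-\bar b^2)\pi=0$. Define $b_{k+1}$ successively on $P_0,P_1,\dots$ by solving
\[
\partial b_{k+1}=z-b_{k+1}\partial
\]
with $(*)$. The right side has order $\ge2$ and is killed by $\pi$. It is killed by $\partial$ as well, since the equation on the preceding term gives
\[
\partial(z-b_{k+1}\partial)=z\partial-(z-b_{k+1}\partial)\partial=0.
\]
Now $\theta-(\beta+b_{k+1})^2\in\bigoplus_{l\ge k+1}\C E_l$. As $\C E_l=0$ for large $l$, we end with a minimal factorization $(P,b')$. It satisfies $\pi b'=\bar b\pi$.

\smallskip
\emph{Step 4: a morphism $F\to P$.} We construct even maps $u_k:F\to P_k$. Let $u_0$ be the projection, so that $\pi u_0$ is the quotient map $F\to\bar F$. Suppose that $u=u_0+\dots+u_k$ is such that $v=ub-b'u$ has image in $\bigoplus_{l\ge k}P_l$. For $k=0$ this is no condition. We have $b'v=-vb$ and $\pi v=\pi u_0b-\bar b\pi u_0=0$. It follows that the component $v_k:F\to P_k$ is killed by $\partial$ and by $\pi$. Since $F$ is projective, $v_k=\partial u_{k+1}$ for an even map $u_{k+1}$. Replacing $u$ by $u+u_{k+1}$ moves the image of $v$ into $\bigoplus_{l\ge k+1}P_l$. After finitely many steps we obtain a morphism $u:(F,b)\to(P,b')$ that induces an isomorphism $F/\C IF\to P/\C IP$.

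\smallskip
\emph{Step 5: comparison.} If $T$ is tempered, then $\C IT=0$, so $u$ induces an isomorphism of complexes $\Hom_{\hH}(P,T)\to\Hom_{\hH}(F,T)$. By Corollary \ref{c:detect}(a), $H^p(F,L_\gamma)\cong H^p(P,L_\gamma)$. Since $P$ is minimal, (\ref{e:minimal}) and (\ref{e:terms}) show that this space has dimension
\[
\sum_{\phi\in\C P_0}\sum_{i\ge0}[Q_{\phi,i}:\IC_\gamma]\,n_\phi^{p+i}.
\]
By Proposition \ref{p:res}(c), only the terms with $i\equiv d-d_\gamma$ contribute.
\end{proof}

\subsection{The cohomology formula}
We can now prove the main result.

\begin{theorem}\label{t:main}
Let $\bH$ have geometric parameters, and let $L$ be an irreducible $\bH$-module with central character $\nu$.
\begin{enumerate}
\item[(a)] We have $H^D(L)=0$ unless $\nu$ is real and is the central character of a tempered module.
\item[(b)] For such $\nu$, write $L=L_\gamma$ and $c(L)=d-d_\gamma$. Then $(-1)^{c(L)}m(L,T)\ge0$ for every tempered module $T$, and as $\wti W$-representations
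\begin{equation}\label{e:main}
H^D(L)\cong\bigoplus_{T\text{ tempered}}|m(L,T)|\;H^D(T)\otimes\sgn^{c(L)}.
\end{equation}
Here $T$ runs over $\C M_\nu$, and $H^D(T)$ is the eigenspace of $\Omega_{\wti W}$ on $T\otimes S$ for the eigenvalue $4\langle\nu,\nu\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Corollary \ref{c:detect}(b). The inequality in (b) follows from Proposition \ref{p:res}(a). Let $\wti\sigma$ be an irreducible genuine $\wti W$-representation. In the first case of Lemma \ref{l:dirac}, it occurs on neither side of (\ref{e:main}). In the second case, apply Proposition \ref{p:key} with $p=0$ to the factorization given by that lemma. Together with Proposition \ref{p:res}(a), this shows that $\wti\sigma$ has the same multiplicity on both sides. The description of $H^D(T)$ follows from Theorem \ref{t:square}, since $T$ is unitary.
\end{proof}

For $\nu$ as in (b), a tempered module $T\in\C M_\nu$ has $H^D(T)\ne0$ if and only if the centralizer of $e$ in $\fg$ is solvable. This is due to \cite{BCT,C}; see \cite[Theorem 1.1]{Ch} for the statement with geometric parameters.

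\begin{corollary}\label{c:crit}
Let $L$ and $\nu$ be as in Theorem \ref{t:main}(b). If the centralizer of $e$ in $\fg$ is not solvable, then $H^D(L)=0$. If it is solvable, the following are equivalent:
\begin{enumerate}
\item $H^D(L)\ne0$;
\item a tempered module occurs in the character formula (\ref{e:char}) of $L$;
\item $\Ext^i_\bH(T,L)\ne0$ for some $i$ and some tempered module $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the equivalence of (2) and (3) remains to be proved. The algebra $B=\hH/\C I$ is a direct sum of copies of the modules $\Delta_\phi$, and each of them occurs. By Proposition \ref{p:res}(b),
\[
\dim\Ext^q_{\hH}(\Delta_\phi,L_\gamma)=[Q_{\phi,q}:\IC_\gamma].
\]
So (2) holds if and only if one of the finite dimensional $B$-modules $E^q=\Ext^q_{\hH}(B,L)$ is nonzero.

In (3), only modules $T\in\C M_\nu$ can contribute, and we may replace $\bH$ by $\hH$ because completion is flat. Consider the change of rings spectral sequence
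\[
\Ext^p_B(T,E^q)\Longrightarrow\Ext^{p+q}_{\hH}(T,L).
\]
If all $E^q$ vanish, then (3) fails. Otherwise, take the least $q$ with $E^q\ne0$ and a simple submodule $T\subset E^q$. Then $T$ is tempered, and $\Ext^q_{\hH}(T,L)=\Hom_B(T,E^q)\ne0$.
\end{proof}

\begin{example}
Take $\bH$ of type $G_2$ with equal parameters, and $e$ subregular. The space $\fg_1$ consists of binary cubics, and its orbits have dimensions $0,2,3,4$. There are two tempered modules $T$ and $T'$, with $T$ attached to the trivial local system. There are three other irreducible modules $L_0,L_2,L_3$, indexed by the dimension of the orbit. Inverting the multiplicity matrix (see \cite{CFZ}) gives
\[
L_3=X_{L_3}-T-T',\quad L_2=X_{L_2}-X_{L_3}+T',\quad L_0=X_{L_0}-X_{L_2}-X_{L_3}+T.
\]
Hence $H^D(L_0)\cong H^D(T)$, $H^D(L_2)\cong H^D(T')$, and $H^D(L_3)\cong(H^D(T)\oplus H^D(T'))\otimes\sgn$.
\end{example}

\section{Dirac cohomology for type $A$}

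In this section $\bH=\bH_n$ is the algebra of $gl(n)$, with $V=\bR^n$, $W=S_n$ and $\mathsf k_\alpha=1$. We make both ingredients of (\ref{e:main}) explicit.

\subsection{Multisegments}
A \emph{segment} is a pair $(p,q)$ of complex numbers such that $q-p$ is a positive integer. We call $p$ and $q$ its left and right endpoints. Let $\St(p,q)$ be the twist of the Steinberg module of $\bH_{q-p}$ with central character $(p+\frac12,p+\frac32,\dots,q-\frac12)$. Two segments are \emph{linked} if their endpoints are congruent modulo $\bZ$ and they can be written $(p,q)$, $(p',q')$ with $p<p'\le q<q'$. Here numbers in one coset of $\bZ$ are compared by their real parts. A \emph{multisegment} is a finite multiset of segments.

We use the following facts from \cite{Z}. Under parabolic induction, written $\times$, the sum of the Grothendieck groups of the $\bH_n$ is the polynomial ring on the $\St(p,q)$. Its monomials are the classes of the standard modules. We write $L(\fm)$ for the irreducible quotient of the standard module attached to the multisegment $\fm$. If $\fm$ is split into parts according to the cosets of the endpoints modulo $\bZ$, then $L(\fm)$ is the product of the corresponding modules. A multisegment without linked pairs is determined by its central character.

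Giving the central character of $L(\fm)$ is the same as giving the element $\sum_{(p,q)\in\fm}([q]-[p])$ of the free abelian group on $\bC$. The tempered modules with real central character are
\[
T_\lambda=\St(-\tfrac{\lambda_1}2,\tfrac{\lambda_1}2)\times\dots\times\St(-\tfrac{\lambda_r}2,\tfrac{\lambda_r}2),
\]
for the partitions $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$. Their central characters $\nu_\lambda$ are distinct.

\subsection{Tempered modules}
Call a partition \emph{strict} if its parts are distinct. A strict partition $\lambda$ with $r$ parts labels one irreducible genuine $\wti S_n$-representation if $n-r$ is even, and two if $n-r$ is odd. Every irreducible genuine representation arises in this way \cite{St}. Let $\wti\Sigma_\lambda$ be the sum of the one or two representations labelled by $\lambda$. It is invariant under tensoring with $\sgn$. Put
\[
a(\lambda)=\lfloor r/2\rfloor\ \text{ if $n$ is even},\qquad a(\lambda)=\lfloor(r-1)/2\rfloor\ \text{ if $n$ is odd}.
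\]
The next lemma is known; the argument is the one used for spherical modules in \cite{BC}.

\begin{lemma}\label{l:temp}
We have $H^D(T_\lambda)\cong2^{a(\lambda)}\,\wti\Sigma_\lambda$ if $\lambda$ is strict, and $H^D(T_\lambda)=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\sigma_\mu$ be the irreducible $S_n$-representation labelled by $\mu$. By Young's rule, $T_\lambda\otimes\sgn$ is the sum of one copy of $\sigma_\lambda$ and of some $\sigma_\mu$ with $\mu>\lambda$ in the dominance order. As a representation of $\wti S_n$, the module $S$ is $\wti\Sigma_{(n)}$. By \cite[Theorem 9.3]{St}, a representation labelled by $\kappa$ occurs in $\sigma_\mu\otimes S$ only if $\kappa\ge\mu$, and it has multiplicity $2^{a(\kappa)}$ if $\kappa=\mu$. By \cite{C}, $\frac14\Omega_{\wti W}$ acts on $\wti\Sigma_\kappa$ by
\[
\langle\nu_\kappa,\nu_\kappa\rangle=\frac1{12}\sum_j(\kappa_j^3-\kappa_j).
\]
This is strictly increasing in the dominance order. So only $\kappa=\mu=\lambda$ contributes to $\ker D^2=H^D(T_\lambda)$.
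\end{proof}

\subsection{The tempered coefficient}
For an irreducible module $L$, put $m(L)=|m(L,T_\lambda)|$ if $L$ has central character $\nu_\lambda$ for some partition $\lambda$, and $m(L)=0$ otherwise. Equivalently, $m(L)$ is the absolute value of the image of $L$ under the ring homomorphism that sends $\St(p,q)$ to $1$ if $p+q=0$ and to $0$ otherwise. Therefore
\begin{equation}\label{e:mult}
m(L_1\times L_2)=m(L_1)\,m(L_2)\qquad\text{whenever $L_1\times L_2$ is irreducible.}
\end{equation}

It is thus enough to compute $m(L(\fm))$ when all endpoints of $\fm$ lie in one coset of $\bZ$. List the left endpoints as $p_1\le\dots\le p_k$ and the right endpoints as $q_1\ge\dots\ge q_k$. Let $w\in S_k$ be the shortest permutation such that $\fm=\{(p_i,q_{w(i)})\}$. Write $P_{x,w}$ for the Kazhdan--Lusztig polynomials of $S_k$.

\begin{theorem}[{\cite{AS,Su}; see \cite[\S10]{LM}}]
With the conventions $\St(p,p)=1$, and $\St(p,q)=0$ for $q<p$, we have
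\[
L(\fm)=\sum_{x\le w}\sgn(xw)\,P_{x,w}(1)\prod_{i=1}^k\St(p_i,q_{x(i)}).
\]
\end{theorem}

Let $\C X(\fm)$ be the set of $x\in S_k$ such that, for every $i$, either $q_{x(i)}=p_i$ or $q_{x(i)}=-p_i>0$. Applying the homomorphism above, we get
\begin{equation}\label{e:KL}
m(L(\fm))=\Big|\sum_{x\in\C X(\fm)}\sgn(x)\,P_{x,w}(1)\Big|.
\end{equation}

\begin{definition}
As in \cite{LM}, a multisegment is \emph{regular} if its left endpoints are distinct and its right endpoints are distinct. A \emph{ladder} is a regular multisegment, with endpoints in one coset of $\bZ$, for which $w$ is the longest element of $S_k$.

Given a regular multisegment $\fm$, discard the numbers that are both a left and a right endpoint. We call $\fm$ \emph{centered} if there is a strict partition $\lambda=\lambda(\fm)$ such that the remaining right endpoints are the $\lambda_j/2$ and the remaining left endpoints are the $-\lambda_j/2$.
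\end{definition}

\begin{lemma}\label{l:regular}
Let $\fm$ be regular. Then $m(L(\fm))\ne0$ if and only if $\fm$ is centered. If $\fm$ is centered and its endpoints lie in one coset of $\bZ$, then $\C X(\fm)$ has a single element $x$, and $m(L(\fm))=P_{x,w}(1)$. For a centered ladder, $m(L(\fm))=1$.
\end{lemma}

\begin{proof}
By the description of central characters, $\fm$ is centered if and only if $L(\fm)$ has central character $\nu_\lambda$ for some partition $\lambda$, and then $\lambda=\lambda(\fm)$. So the condition is necessary. Assume that it holds. By (\ref{e:mult}), we may suppose that the endpoints lie in one coset.

If $x\in\C X(\fm)$, the segments among the pairs $(p_i,q_{x(i)})$ define a tempered module with central character $\nu_\lambda$, which must be $T_\lambda$. Thus $q_{x(i)}=-p_i$ when $-2p_i$ is a part of $\lambda$, and $q_{x(i)}=p_i$ otherwise. By regularity there is at most one such $x$.

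Call $y\in S_k$ admissible if $p_i\le q_{y(i)}$ for all $i$. The element $w$ is admissible. Choose $y$ minimal in the Bruhat order among the admissible elements $\le w$. If we had $p_i<p_j\le q_{y(i)}<q_{y(j)}$, then exchanging $y(i)$ and $y(j)$ would give a smaller admissible element. So no two segments among the $(p_i,q_{y(i)})$ are linked. They have central character $\nu_\lambda$, so they are the segments of $T_\lambda$. Hence $\C X(\fm)=\{y\}$, and $P_{y,w}(1)>0$ because $y\le w$. If $w$ is the longest element, then $P_{y,w}=1$.
\end{proof}

\subsection{Nonzero cohomology}
For positive integers $u$ and $v$, the Speh module with $u$ segments of length $v$ is attached to the ladder
\[
\big\{(p,p+v):\ p=-\tfrac{u+v-1}2+i,\ 0\le i<u\big\}.
\]
This ladder is centered, with partition $(u+v-1,u+v-3,\dots,|u-v|+1)$. Its translates by nonzero complex numbers are ladders that are not centered. By Tadi\'c's classification \cite{T}, recalled for $\bH_n$ in \cite{BC}, every irreducible unitary module is a product of modules attached to these ladders and their translates.

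\begin{theorem}\label{t:A}
Let $L$ be an irreducible $\bH_n$-module.
\begin{enumerate}
\item[(a)] We have $H^D(L)=0$ unless $L$ has central character $\nu_\lambda$ for a strict partition $\lambda$. In that case
\[
H^D(L)\cong2^{a(\lambda)}\,m(L)\;\wti\Sigma_\lambda,
\]
where $m(L)$ is given by (\ref{e:mult}) and (\ref{e:KL}).
\item[(b)] Suppose that $L\cong L(\fm_1)\times\dots\times L(\fm_t)$ with all $\fm_i$ regular. Then $H^D(L)\ne0$ if and only if every $\fm_i$ is centered and no two of the partitions $\lambda(\fm_i)$ have a common part.
\item[(c)] If $L$ is a product of ladder modules, in particular if $L$ is unitary, and if $H^D(L)\neq0$, then $H^D(L)\cong2^{a(\lambda)}\,\wti\Sigma_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{t:main} and Lemma \ref{l:temp}. In (b), equation (\ref{e:mult}) and Lemma \ref{l:regular} show that $m(L)\ne0$ if and only if every $\fm_i$ is centered. The central character of $L$ is then $\nu_\lambda$, where $\lambda$ is the union of the $\lambda(\fm_i)$. This partition is strict exactly when no part is shared. In (c), every factor has $m(L(\fm_i))=1$, so $m(L)=1$.
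\end{proof}

For unitary $L$, part (b) is the main theorem of \cite{BC}, and part (c) adds the $\wti S_n$-structure. For a single ladder, (b) and (c) recover the theorem of \cite{Ch} on ladder modules.

\begin{example}
Let $\lambda$ be strict, with $k$ parts of the same parity. For $w\in S_k$ put $\fm_w=\{(-\lambda_i/2,\lambda_{w(i)}/2)\}$. Then $\C X(\fm_w)=\{1\}$, and
\[
H^D(L(\fm_w))\cong P_{1,w}(1)\;H^D(T_\lambda).
\]
All $k!$ of these modules have nonzero Dirac cohomology, and only one of the $\fm_w$ is a ladder. If $w$ is the block sum of $t$ copies of $3412$, then $P_{1,w}(1)=2^t$. So $m(L)$ is unbounded.
\end{example}

\begin{example}
The central character does not decide nonvanishing in general. Take $n=4$ and $\fm=\{(-\frac32,\frac12),(-\frac12,\frac12),(\frac12,\frac32)\}$, which has central character $\nu_{(3,1)}$. Here $w=231$ and $\C X(\fm)=\{123,132\}$. The two terms in (\ref{e:KL}) cancel, so $H^D(L(\fm))=0$.
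\end{example}

\end{document}
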